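\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Hartogs Type Inequality and Weak Lefschetz Theorems on Coverings of K\"ahler Manifolds with Property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold whose fundamental group has Kazhdan's property (T). We prove a Hartogs type inequality which holds, with the same constants, on all coverings of $X$, finite or infinite, regular or not. It yields a uniform gap in the Hodge index theorem for effective divisors, an extension of Nori's weak Lefschetz theorem to hypersurfaces with slightly negative normal bundle, and a reverse H\"older inequality for closed positive currents.
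\end{abstract}

\section{Introduction.}

{\bf 1.1.} Gromov, Henkin and Shubin [GHS] studied holomorphic $L^{2}$ functions on regular coverings of strongly pseudoconvex manifolds and asked whether regularity matters. Brudnyi [Br] proved a Hartogs theorem on arbitrary coverings of such manifolds. His $L^{2}$ estimates use plurisubharmonic weights lifted from the base, so they do not depend on the covering.

A compact K\"ahler base $X$ carries no such weights. Yet in this case analysis on non-regular coverings controls the subgroups of $\pi_{1}(X)$. Napier and Ramachandran related the failure of Hartogs extension to fibrations over Riemann surfaces [NR2]. They also gave an $L^{2}$ proof [NR1] of Nori's weak Lefschetz theorem [N]: the fundamental group of an immersed hypersurface with {\em ample} normal bundle in a projective manifold has image of finite index.

When $\pi_{1}(X)$ does not have property (T), the harmonic maps of Mok [M] and Korevaar and Schoen [KS] give plurisubharmonic functions on the universal covering. When it does, this source is absent. One cannot simply assume holomorphic convexity instead, since a counterexample to the Shafarevich conjecture has been announced [O]. In this paper we show that property (T) is itself a source of uniform estimates in complex analysis.

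\medskip
\noindent{\bf 1.2.} Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq 2$ and {\em $\Gamma:=\pi_{1}(X)$ has property (T)}, see [BHV]. Examples are the compact quotients of irreducible bounded symmetric domains of rank $\geq 2$, and their smooth complete intersections of ample divisors of dimension $\geq2$.

By $r:Y\to X$ we denote a connected unbranched covering of degree $d\leq\infty$, with the lifted form $\omega$ and the volume form $dV=\omega^{n}$. We put $V:=\vol(Y)$. Balls are denoted by $B(x,R)$, and $A_{1}$ is the $1$-neighbourhood of a set $A$. {\em All constants depend only on $(X,\omega)$ and on the parameters indicated.}

For a divisor $D$ on $Y$ with compact support we set
$$
\deg D:=\int_{D}\omega^{n-1},\qquad q(D):=D^{2}\cdot\omega^{n-2}.
$$
The Hodge index theorem gives $q(D)\leq(\deg D)^{2}/V$. Our first result shows that for effective divisors there is a gap.

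\begin{Th}\label{te1}
There is $\delta>0$ such that, on every covering $Y$ of degree $d\leq\infty$, every nonzero effective divisor $D$ with compact support satisfies
$$
\deg D\geq\delta d\qquad\text{or}\qquad q(D)\leq-\delta\deg D .
$$
\end{Th}

Thus a nonzero effective nef divisor always has degree $\geq\delta d$. For divisors that move in a base point free linear system, a linear bound follows from the eigenvalue estimates of [BLY]; the case of curves is the gonality bound used in [EHK]. The waist inequality of Bader and Sauer [BS], which also rests on property (T), concerns the largest fibre of a map to the plane. Theorem \ref{te1} concerns a single, possibly rigid, divisor. Compare also the volume bounds of Fraczyk and Lowe [FL] for minimal submanifolds of octonionic hyperbolic manifolds.

As a consequence, positivity of the normal bundle in Nori's theorem can be replaced by a {\em negative} lower bound for its degree.

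\begin{Co}\label{co1}
Let $\delta$ be as in Theorem \ref{te1}.
\begin{itemize}
\item[(a)] Let $f:Z\to X$ be a holomorphic immersion of a compact connected complex manifold of dimension $n-1$, with normal bundle $N_{f}$. Put $v:=\int_{Z}f^{*}\omega^{n-1}$. If
$$
\int_{Z}c_{1}(N_{f})\wedge f^{*}\omega^{n-2}>-\delta v,
$$
then $f_{*}\pi_{1}(Z)$ has index at most $v/\delta$ in $\Gamma$.
\item[(b)] Let $n=2$ and let $S\subset X$ be an irreducible curve of geometric genus $g$. If $2g-2>K_{X}\cdot S-\delta\deg S$, then the fundamental group of the normalization of $S$ has image of index at most $\deg S/\delta$.
\end{itemize}
\end{Co}

For a curve with $\nu$ nodes, (b) replaces Nori's condition $S^{2}>2\nu$ by $S^{2}>2\nu-\delta\deg S$.

Next we consider divisors and currents of arbitrarily large degree. For a positive $(1,1)$-current $T$ on $Y$ let $\sigma_{T}:=T\wedge\omega^{n-1}$ be its trace measure and $M:=\sigma_{T}(Y)$ its mass.

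\begin{Th}\label{te2}
There are $p>1$ and $C$ with the following property. Let $T\neq0$ be a closed positive $(1,1)$-current on a finite covering $Y$, and let $\|\{T\}\|$ be the $L^{2}$ norm of the harmonic form in its class. Then
\begin{equation}\label{rh}
\int_{Y}\sigma_{T}(B(x,1))^{p}\,dV(x)\leq C\,M^{2-p}\,\|\{T\}\|^{2p-2}.
\end{equation}
If $\{T\}^{2}\cdot\omega^{n-2}\geq0$, for instance if $\{T\}$ is nef, then for every Borel set $A\subset Y$
\begin{equation}\label{nc}
\frac{\sigma_{T}(A)}{\sigma_{T}(Y)}\leq C\left(\frac{\vol(A_{1})}{\vol(Y)}\right)^{1-1/p}.
\end{equation}
\end{Th}

So the zeros of a section of a nef line bundle cannot concentrate on a small part of $Y$, whatever the covering, the bundle and the section.

\begin{R}\label{re1}
{\rm (A) Both bounds in Theorem \ref{te1} have the right order. For the first, take preimages of an ample divisor. For the second, take a compact quotient of a domain of type IV, $n\geq3$, that contains an immersed compact totally geodesic hypersurface. Each finite covering of this hypersurface embeds in an infinite covering of $X$, and the ratio $q(D)/\deg D$ is a fixed negative number.

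(B) A spectral gap for the coverings cannot replace property (T). Suppose a manifold fibres over a curve of genus $\geq2$, and pull back an expanding tower of coverings of the curve. The fibres violate Theorems \ref{te1} and \ref{te2}.}
\end{R}

\noindent{\bf 1.3.} We normalize $dd^{c}$ by $dd^{c}\log|f|=[f=0]$. For a real $(1,1)$-form $\alpha$ with eigenvalues $a_{i}$ relative to $\omega$ we put $\tr\alpha:=\frac1n\sum a_{i}$ and $|\alpha|^{2}:=\sum a_{i}^{2}$. Also, $\Delta f:=\tr dd^{c}f$ and $|\nabla f|^{2}:=\tr(df\wedge d^{c}f)$.

One form of the Hartogs phenomenon says that a function which is pluriharmonic outside a compact set and vanishes at infinity is zero near infinity. Here is a quantitative version for equilibrium potentials.

\begin{Th}\label{te3}
Let $Y$ be infinite and $a>0$. Let $K\subset Y$ be the closure of a bounded open set with smooth boundary $bK$, such that $\vol(K\cap B(x,1))\geq a$ for all $x\in bK$. Let $u\in W^{1,2}(Y)$ be equal to $1$ on $K$ and harmonic outside $K$. Then
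$$
\int_{Y}|\nabla u|^{2}\,dV\leq C_{a}\int_{Y\setminus K}|dd^{c}u|^{2}\,dV .
$$
\end{Th}

All these results follow from one inequality for positive currents, not necessarily closed. Let $Q_{t}:=e^{t\Delta}$ be the heat semigroup. It acts on forms through the same multiple of the Hodge Laplacian.

Let $T$ be a positive $(1,1)$-current of finite mass $M$. Put $\kappa:=M/V$, so that $\kappa=0$ if $Y$ is infinite. Let $w_{0}$ be the solution of $-\Delta w_{0}=\sigma_{T}-\kappa$ chosen as follows.
\begin{itemize}
\item If $Y$ is finite, both $\{w_{0}>0\}$ and $\{w_{0}<0\}$ have volume at most $V/2$.
\item If $Y$ is infinite, $w_{0}:=\int_{0}^{\infty}Q_{t}\sigma_{T}\,dt$ is the Green potential, see Section 2.1.
\end{itemize}
We smooth these objects at unit scale by setting
\begin{equation}\label{def}
m:=Q_{1}\sigma_{T},\quad w:=Q_{1}w_{0}-\kappa,\quad P:=Q_{1}T+dd^{c}w,\quad
e:=\int_{Y}|P|^{2}\,dV .
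\end{equation}
Then $\int_{Y}m\,dV=M$, $-\Delta w=m-\kappa$ and $\tr P=\kappa$.

\begin{Th}\label{te4}
There are $\theta\in(0,1)$ and $C$ such that for all $Y$, $T$ and $t>0$,
$$
\int_{\{w>t\}}m\,dV+\int_{\{m>t\}}m\,dV\leq C\,M^{1-\theta}\left(\frac{e}{t}\right)^{\theta}.
$$
\end{Th}

The idea of the proof is this. If the inequality fails, there is a long range of levels through which $w$ has a large flux but where $T$ has almost no mass. Looking at $w$ from a random point at such a level, in the manner of Benjamini and Schramm [BeS], we obtain an infinite $\Gamma$-invariant measure on positive pluriharmonic functions on the universal covering $\widetilde X$. Exponentiating these functions contradicts property (T). The use of the Hodge--Riemann relations to measure the energy of a positive current goes back to Forn\ae ss and Sibony [FS].

\begin{R}\label{re2}
{\rm (A) Property (T) enters only in Lemma \ref{gap} and Proposition \ref{nomeasure}, and the latter is obvious if all bounded holomorphic functions on $\widetilde X$ are constant. So let $X$ be any compact K\"ahler manifold, and consider a family of coverings satisfying the inequality of Lemma \ref{gap} with a fixed $\lambda$. Then either Theorems \ref{te1}, \ref{te2}, \ref{te3} and \ref{te4} hold for this family, or $\widetilde X$ carries a nonconstant bounded holomorphic function.

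(B) The constants come from a compactness argument and are not explicit. We do not know the best exponent $p$. Our results also fall short of any statement on the holomorphic convexity of $\widetilde X$.}
\end{R}

\section{Proofs of Theorems \ref{te1}, \ref{te2} and \ref{te3}.}

Here we deduce these theorems and Corollary \ref{co1} from Theorem \ref{te4}, which is proved in Section 3. We write $\|\cdot\|$ for $L^{2}$ norms and often omit $dV$.

\medskip
\noindent{\bf 2.1.} Fix $\tilde o\in\widetilde X$ over a point $o\in X$. For $y\in r^{-1}(o)$ let $p_{y}:\widetilde X\to Y$ be the covering map over $X$ with $p_{y}(\tilde o)=y$. Composition with elements of $\Gamma$ permutes the maps $p_{y}$ transitively. The next lemma is well known, cf. [Bro].

\begin{Lm}\label{gap}
There is $\lambda>0$ such that $\lambda\|f\|^{2}\leq\|\nabla f\|^{2}$ for all $Y$ and all $f\in W^{1,2}(Y)$ with $\vol\{f\neq0\}\leq V/2$.
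\end{Lm}
{\bf Proof.} The map $\phi:\widetilde X\to l_{2}(r^{-1}(o))$, $\phi(x):=(f(p_{y}(x)))_{y}$, is $\Gamma$-equivariant. Let $\Omega$ be a bounded fundamental domain, $\xi$ the mean of $\phi$ over $\Omega$, and $\Sigma$ a finite generating set of $\Gamma$. The mean of $\phi$ over $s\Omega$ is $s\xi$. Hence the Poincar\'e inequality on a fixed domain containing $\Omega$ and all $s\Omega$, $s\in\Sigma$, gives
$$
\int_{\Omega}|\phi-\xi|^{2}+\sum_{s\in\Sigma}|s\xi-\xi|^{2}\leq C\|\nabla f\|^{2}.
$$
By property (T), $\xi$ is within $C\|\nabla f\|$ of an invariant vector. So $\|f-b\|\leq C\|\nabla f\|$ for a constant $b$, which is $0$ if $Y$ is infinite. If $Y$ is finite, then $|b|\sqrt{V/2}\leq\|f-b\|$. \hfill$\Box$

\medskip
The coverings $Y$ have uniformly bounded geometry. We use the following standard facts.
\begin{itemize}
\item[(H1)] On functions $Q_{t}$ is symmetric and positive, and $Q_{t}1=1$. The kernel of $Q_{1}$ is bounded by $C$, and $Q_{1}\nu(x)\geq c_{R}\,\nu(B(x,R))$ for every positive measure $\nu$, where $c_{R}>0$. See [LY].
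\item[(H2)] For $f\in L^{1}+L^{2}$, $k\geq0$ and $t\in\{1,2\}$,
$$
\sup_{B(x,R)}|\nabla^{k}Q_{t}f|\leq C_{R,k}\,(Q_{t+1}|f|)(x).
$$
This follows from interior estimates and the parabolic Harnack inequality [LY], applied to the positive and negative parts of $f$.
\item[(H3)] On forms $Q_{t}$ is an $L^{2}$ contraction commuting with $d$, $d^{c}$ and $\tr$. Moreover $|Q_{1}\alpha|\leq CQ_{1}|\alpha|$, see [HSU].
\end{itemize}

By (H1), $m\in L^{1}\cap L^{\infty}$. If $Y$ is infinite, Lemma \ref{gap} shows that $w=\int_{0}^{\infty}Q_{t}m\,dt$ converges in $L^{2}$. Thus $w_{0}\in L^{1}+L^{2}$, $w\in W^{2,2}$ and $e<\infty$. Since $T$ is positive, (H3) gives $|Q_{1}T|\leq Cm$, and so
\begin{equation}\label{ddc}
|dd^{c}w|\leq Cm+|P|.
\end{equation}
Also, by (H1) and Fubini's theorem,
\begin{equation}\label{fub}
\sigma_{T}(B(x,1))\leq Cm(x),\qquad\sigma_{T}(A)\leq C\int_{A_{1}}m .
\end{equation}

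\begin{Lm}\label{hodge}
Suppose that $Y$ is finite and $T$ is closed, or that $T=[D]$ for an effective divisor with compact support. Then $P$ is harmonic and
$$
e=n^{2}\,\frac{M^{2}}{V}-n(n-1)\,\{T\}^{2}\cdot\omega^{n-2}.
$$
If $Y$ is finite, $P$ is the harmonic form in the class $\{T\}$.
\end{Lm}
{\bf Proof.} The form $P$ is closed and has constant trace, so it is coclosed by the K\"ahler identities. By the $dd^{c}$-lemma or the Poincar\'e--Lelong formula, $T=\alpha+dd^{c}\varphi$, where $\alpha$ is smooth and closed, $\varphi\in L^{1}$, and both have compact support. Hence
$$
P-\alpha=(Q_{1}\alpha-\alpha)+dd^{c}(Q_{1}\varphi+w)=d\beta\qquad\text{with }\beta\in L^{2}.
$$
Here we used that $Q_{1}\alpha-\alpha$ is a multiple of $d\int_{0}^{1}d^{*}Q_{t}\alpha\,dt$. The form $\beta\wedge(P+\alpha)\wedge\omega^{n-2}$ and its differential are integrable. Gaffney's Stokes theorem [G] therefore gives $\int P^{2}\wedge\omega^{n-2}=\int\alpha^{2}\wedge\omega^{n-2}$. It remains to integrate the pointwise identity
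$$
n(n-1)\,P^{2}\wedge\omega^{n-2}=\big(n^{2}(\tr P)^{2}-|P|^{2}\big)\,\omega^{n}.\qquad\Box
$$

\noindent{\bf 2.2. Proof of Theorem \ref{te1}.} Let $T=[D]$, so that $M=\deg D$, and let $A$ be the support of $D$. By Lelong's lower bound for the volume of analytic sets, $\sigma_{T}(B(x,1))\geq c>0$ for $x\in A$. By (H1) there is a constant $t_{0}>0$ such that $m>t_{0}$ on $A_{1}$. Now (\ref{fub}) and Theorem \ref{te4} give
$$
M\leq C\int_{\{m>t_{0}\}}m\leq C'M^{1-\theta}e^{\theta}.
$$
So $M\leq C_{0}e$ for a constant $C_{0}$. By Lemma \ref{hodge},
$$
\deg D\leq C_{0}\Big(n^{2}\,\frac{(\deg D)^{2}}{V}-n(n-1)\,q(D)\Big).
$$
Hence either $\deg D\geq V/(2C_{0}n^{2})$ or $q(D)\leq-\deg D/(2C_{0}n(n-1))$. Since $V=d\vol(X)$, the theorem follows. \hfill$\Box$

\medskip
\noindent{\bf 2.3. Proof of Corollary \ref{co1}.} (a) Let $Y$ be the covering associated with $f_{*}\pi_{1}(Z)$; its degree $d$ is the index in question. Lift $f$ to $f':Z\to Y$. Let $D$ be the reduced divisor $f'(Z)$ and $k$ the degree of $Z\to D$, so that $k\deg D=v$.

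The differential of the canonical section of $\mathcal O(D)$ defines a holomorphic section of $N_{f}^{*}\otimes f'^{*}\mathcal O(D)$. It is nonzero over the regular points of $D$. Therefore
$$
k\,q(D)\geq\int_{Z}c_{1}(N_{f})\wedge f^{*}\omega^{n-2}>-\delta k\deg D .
$$
Theorem \ref{te1} gives $\delta d\leq\deg D\leq v$.

(b) Lift the normalization of $S$ in the same way. Its image $D$ maps birationally onto $S$, so $\deg D=\deg S$ and $K_{Y}\cdot D=K_{X}\cdot S$. By adjunction $D^{2}\geq2g-2-K_{X}\cdot S>-\delta\deg D$, and Theorem \ref{te1} applies again. \hfill$\Box$

\medskip
\noindent{\bf 2.4. Proof of Theorem \ref{te2}.} By Lemma \ref{hodge}, $e=\|\{T\}\|^{2}$. Put $p:=1+\theta/2$ and $\tau:=e/M$. Theorem \ref{te4} yields
\begin{align*}
\int_{Y}m^{p}&=(p-1)\int_{0}^{\infty}t^{p-2}\Big(\int_{\{m>t\}}m\Big)dt\\
&\leq CM\int_{0}^{\infty}t^{p-2}\min\{1,(\tau/t)^{\theta}\}\,dt\leq C'M\tau^{p-1}.
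\end{align*}
Together with (\ref{fub}) this proves (\ref{rh}). If $\{T\}^{2}\cdot\omega^{n-2}\geq0$, then $\tau\leq n^{2}M/V$ by Lemma \ref{hodge}. So the $L^{p}$ norm of $m$ is at most $CMV^{1/p-1}$, and (\ref{nc}) follows from (\ref{fub}) and H\"older's inequality. \hfill$\Box$

\medskip
\noindent{\bf 2.5. Proof of Theorem \ref{te3}.} We have $0\leq u\leq1$, and $u$ is smooth up to $bK$ from outside. Let $\rho$ be the signed distance to $bK$, positive outside $K$, and let $u_{\rho}\leq0$ be the exterior normal derivative of $u$. Then
$$
dd^{c}u=P_{0}-T,\qquad P_{0}:={\bf 1}_{Y\setminus K}\,dd^{c}u,\qquad
T:=-u_{\rho}\,\delta_{0}(\rho)\,d\rho\wedge d^{c}\rho\geq0,
$$
where $\delta_{0}$ is the Dirac distribution. Since $\tr P_{0}=0$, we get $-\Delta u=\sigma_{T}$ and $M=\int u\,d\sigma_{T}=\|\nabla u\|^{2}$.

Both $w$ and $Q_{1}u$ are $L^{2}$ solutions of $-\Delta f=m$, so they coincide by Lemma \ref{gap}. Hence $P=Q_{1}P_{0}$ and $e\leq\|P_{0}\|^{2}$. By (H1) and the hypothesis on $K$, there is $t_{a}>0$ such that $w>t_{a}$ on $(bK)_{1}$. Thus (\ref{fub}) and Theorem \ref{te4} give $M\leq CM^{1-\theta}(e/t_{a})^{\theta}$, that is, $M\leq C_{a}\|P_{0}\|^{2}$. \hfill$\Box$

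\section{Proof of Theorem \ref{te4}.}

Section 3.1 contains the obstruction coming from property (T). In Section 3.2 we estimate the potential $w$, and in Section 3.3 we prove the main step. The theorem follows by iteration in Section 3.4.

\medskip
\noindent{\bf 3.1.} Let $\mathcal E$ be the separable Fr\'echet space of real $C^{\infty}$ functions on $\widetilde X$, and $\mathcal P\subset\mathcal E$ the set of positive pluriharmonic functions. The group $\Gamma$ acts on $\mathcal E$ by composition.

\begin{Proposition}\label{nomeasure}
Let $\mu$ be a $\Gamma$-invariant Borel measure on $\mathcal P$ such that
$$
\int\min\{1,h(\tilde o)^{2}\}\,d\mu(h)<\infty .
$$
Then $\mu$-almost every $h$ is constant.
\end{Proposition}
{\bf Proof.} Since $\widetilde X$ is simply connected, each $h\in\mathcal P$ is the real part of a unique holomorphic function $f_{h}$ with $f_{h}(\tilde o)$ real. Put $s_{h}:=\exp(-f_{h})$, so that $|s_{h}|<1$. By the Harnack inequality $|df_{h}|\leq C_{R}h(\tilde o)$ on $B(\tilde o,R)$. Hence
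$$
\sup_{B(\tilde o,R)}|s_{h}-s_{h}(\tilde o)|\leq C_{R}'\min\{1,h(\tilde o)\}.
$$
Therefore the formula $S(x)(h):=s_{h}(x)-s_{h}(\tilde o)$ defines a holomorphic map $S:\widetilde X\to L^{2}(\mu)$ with $S(\tilde o)=0$.

For $\gamma\in\Gamma$ the functions $s_{h\circ\gamma}$ and $s_{h}\circ\gamma$ differ by a constant factor of modulus one. As $\mu$ is invariant, the kernel
$$
\Psi(x,x'):=\|S(x)-S(x')\|^{2}=\int|s_{h}(x)-s_{h}(x')|^{2}\,d\mu(h)
$$
satisfies $\Psi(\gamma x,\gamma x')=\Psi(x,x')$. So $\gamma\mapsto\Psi(\tilde o,\gamma\tilde o)$ is conditionally of negative type. On a group with property (T) such a function is bounded, by the Delorme--Guichardet theorem, see [BHV, Sections 2.10 and 2.12]. Since $X$ is compact, $S$ is bounded.

Consequently $\psi(x):=\sup_{x'}\Psi(x,x')$ is finite, continuous and $\Gamma$-invariant. The function
$$
\psi(x)-\|S(x)\|^{2}=\sup_{x'}\big(\|S(x')\|^{2}-2\,{\rm Re}\,\langle S(x),S(x')\rangle\big)
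$$
is a continuous supremum of pluriharmonic functions, so it is plurisubharmonic. Then $\psi$ is plurisubharmonic too. It descends to $X$, and so it is constant.

It follows that $-\|S\|^{2}$ is plurisubharmonic. It attains its maximum $0$ at $\tilde o$, whence $S\equiv0$. Evaluating $S$ on a countable dense set, we see that $s_{h}$ is constant for almost every $h$. \hfill$\Box$

\medskip
\noindent{\bf 3.2.} We keep the notation (\ref{def}) and set
$$
F(t):=\int_{\{w>t\}}m,\qquad g:=\max\{-w_{0},0\},\qquad E:=3\kappa+2Q_{2}g .
$$
The function $E$ vanishes if $Y$ is infinite. If $Y$ is finite, then $\tr P=\kappa$ implies
\begin{equation}\label{kappa}
\kappa^{2}V\leq e .
\end{equation}
The next lemma says that $w$ satisfies a Harnack inequality up to the error $E$, and that this error is controlled by $e$.

\begin{Lm}\label{harnack}
We have $w+E\geq\kappa\geq0$, and for all $x\in Y$, $R>0$ and $k\geq0$,
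\begin{equation}\label{h1}
\sup_{B(x,R)}|\nabla^{k}w|\leq C_{R,k}\,(w(x)+E(x)).
\end{equation}
Moreover,
\begin{equation}\label{h2}
\|E\|^{2}+\sum_{y\in r^{-1}(o)}E(y)^{2}\leq Ce .
\end{equation}
\end{Lm}
{\bf Proof.} Since $\frac{d}{dt}Q_{t}w_{0}=\kappa-Q_{t}\sigma_{T}\leq\kappa$, we have
\begin{equation}\label{mono}
w\leq w_{0},\qquad Q_{2}w_{0}\leq w+2\kappa .
\end{equation}
As $|w_{0}|=w_{0}+2g$, this gives $Q_{2}|w_{0}|+\kappa\leq w+E$. The first assertion follows, and so does (\ref{h1}), by (H2).

In proving (\ref{h2}) we may assume that $Y$ is finite. Both $-w_{0}$ and $0$ satisfy $\Delta f\geq-\kappa$, hence so does their maximum $g$, which is bounded. Applying this to $Q_{t}g$ and letting $t\to0$, we get $g\in W^{1,2}$ and $\|\nabla g\|^{2}\leq\kappa\int g$. Also $\vol\{g\neq0\}\leq V/2$. By Lemma \ref{gap} and (\ref{kappa}),
$$
\lambda\|g\|^{2}\leq\kappa\sqrt V\,\|g\|\leq\sqrt e\,\|g\| .
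$$
Thus both $E$ and $E':=\kappa+Q_{3}g$ have $L^{2}$ norm at most $C\sqrt e$. By (H2), $E(y)\leq CE'(x)$ for all $x\in B(y,1)$. The balls $B(y,1)$, $y\in r^{-1}(o)$, have bounded overlap and volume bounded below. This proves (\ref{h2}). \hfill$\Box$

\begin{Lm}\label{levels}
For every $t>0$,
\begin{gather}
\vol\{w>t\}\leq C\,\frac{F(t/2)}{t},\label{l1}\\
\#\{y\in r^{-1}(o):w(y)>t\}\leq C\Big(\frac{F(t/4)}{t}+\frac{e}{t^{2}}\Big).\label{l2}
\end{gather}
Also,
\begin{equation}\label{l3}
\int_{\{1<w<2\}}|\nabla w|^{2}\geq F(2)-\big(e\vol\{w>1\}\big)^{1/2}.
\end{equation}
\end{Lm}
{\bf Proof.} For $s>0$ put $\phi_{s}:=\min\{\max\{w-s,0\},s\}\in W^{1,2}(Y)$. Then
\begin{equation}\label{flux}
\|\nabla\phi_{s}\|^{2}=\int_{\{s<w<2s\}}|\nabla w|^{2}=\int_{Y}\phi_{s}\,(m-\kappa).
\end{equation}
The right side is at most $sF(s)$. By (\ref{mono}), $\vol\{\phi_{s}\neq0\}\leq V/2$. Hence Lemma \ref{gap} gives $\lambda s^{2}\vol\{w>2s\}\leq sF(s)$, which is (\ref{l1}).

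For $s=1$ the right side of (\ref{flux}) is at least $F(2)-\kappa\vol\{w>1\}$. With (\ref{kappa}) this gives (\ref{l3}).

By (\ref{h2}) there are at most $Ce/t^{2}$ points $y\in r^{-1}(o)$ with $E(y)>t$. If $E(y)\leq t<w(y)$, then $|\nabla w|\leq Cw(y)$ on $B(y,1)$ by (\ref{h1}). So $w>t/2$ on a ball of fixed radius about $y$. The number of such $y$ is at most $C\vol\{w>t/2\}$, and (\ref{l2}) follows from (\ref{l1}). \hfill$\Box$

\medskip
\noindent{\bf 3.3.} We now prove the main step.

\begin{Proposition}\label{step}
There is an integer $j\geq2$ such that for all $Y$, $T$ and $t>0$,
$$
tF(t)>j^{2}e\quad\Longrightarrow\quad F(t/j^{2})\geq(1+1/j)F(t).
$$
\end{Proposition}
{\bf Proof.} Suppose that for each $j$ there is a counterexample $(Y_{j},T_{j},t_{j})$. Both inequalities are unchanged if $T$ and $t$ are multiplied by the same positive number, so we may assume $t_{j}=j$. We drop the index $j$ from $Y,w,m,P,E,e,F$ and write $N_{j}:=F(j)>0$. Then
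\begin{equation}\label{contra}
e<\frac{N_{j}}{j},\qquad\int_{\{1/j<w\leq j\}}m<\frac{N_{j}}{j}.
\end{equation}
In particular $F(t)/N_{j}\to1$ for every fixed $t>0$.

\smallskip
{\em Step 1: the limit measure.} Consider the $\Gamma$-invariant measures
$$
\mu_{j}:=\frac{1}{N_{j}}\sum_{y\in r^{-1}(o)}\delta_{w\circ p_{y}}
$$
on $\mathcal E$, where $\delta_{h}$ is the unit mass at $h$. Put $U_{t}:=\{h\in\mathcal E:h(\tilde o)>t\}$. By (\ref{l2}) and (\ref{contra}),
\begin{equation}\label{tail}
\limsup_{j\to\infty}\mu_{j}(U_{t})\leq C/t,\qquad t>0 .
\end{equation}

For $b>0$ let $\mathcal K_{b}$ be the set of $h\in\mathcal E$ such that $|\nabla^{k}h|\leq2bC_{R,k}$ on $B(\tilde o,R)$ for all $R$ and $k$, with the constants of (\ref{h1}). This set is compact, and it contains $w\circ p_{y}$ whenever $w(y)\leq b$ and $E(y)\leq b$. So (\ref{h2}), (\ref{contra}) and (\ref{tail}) give $\limsup_{j}\mu_{j}(\mathcal E\setminus\mathcal K_{b})\leq C/b$.

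Call a function on $\mathcal E$ {\em admissible} if it is bounded, continuous and vanishes outside some $U_{t}$ with $t>0$. By Prokhorov's theorem and a diagonal argument, there are a subsequence and a Borel measure $\mu$ on $U_{0}$ such that
$$
\int\Phi\,d\mu_{j}\to\int\Phi\,d\mu\qquad\text{for all admissible }\Phi .
$$
By monotone approximation, $\mu(U_{t})\leq C/t$, and
\begin{equation}\label{fatou}
\int\Phi\,d\mu\leq\liminf_{j\to\infty}\int\Phi\,d\mu_{j}
\end{equation}
for every continuous $\Phi\geq0$ on $\mathcal E$. In particular,
$$
\int\min\{1,h(\tilde o)^{2}\}\,d\mu=\int_{0}^{1}2t\,\mu(U_{t})\,dt<\infty .
$$

\smallskip
{\em Step 2: $\mu$ is carried by $\mathcal P$.} Let $\chi:\mathbb R\to[0,1]$ be continuous with compact support in $(0,\infty)$, and let
$$
\Phi(h):=\int_{B(\tilde o,R)}\big(\min\{h,0\}^{2}+\chi(h)\,|dd^{c}h|\big).
$$
The maps $p_{y}|_{B(\tilde o,R)}$ together cover each point of $Y$ at most $C_{R}$ times. Using $w\geq-E$ and (\ref{ddc}), we get
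$$
\int\Phi\,d\mu_{j}\leq\frac{C_{R}}{N_{j}}\int_{Y}\big(E^{2}+C\chi(w)m+\chi(w)|P|\big).
$$
For large $j$ the integrals of the first two terms are $O(N_{j}/j)$, by (\ref{h2}) and (\ref{contra}). By the Cauchy--Schwarz inequality and (\ref{l1}), the integral of the third is at most
$$
\big(e\vol\{\chi(w)\neq0\}\big)^{1/2}=O(N_{j}/\sqrt j).
$$
Hence $\int\Phi\,d\mu=0$ by (\ref{fatou}).

Taking countably many $\chi$ and $R$, we find that $\mu$-almost every $h$ is nonnegative and satisfies $dd^{c}h=0$ on $\{h>0\}$. By continuity this equation holds on the closure of $\{h>0\}$. Outside the closure $h$ vanishes identically. So $h$ is pluriharmonic on $\widetilde X$. Since $h(\tilde o)>0$, the minimum principle gives $h\in\mathcal P$.

\smallskip
{\em Step 3: $\mu$ is invariant.} Fix $\gamma\in\Gamma$ and $t>0$. Let $\Phi$ be a bounded continuous function which vanishes unless both $h(\tilde o)>t$ and $h(\gamma^{-1}\tilde o)>t$. Then $\Phi(h)$ and $\Phi(h\circ\gamma)$ are both admissible. They have the same $\mu_{j}$-integrals, and hence the same $\mu$-integrals. By Step 2 the measure $\mu$ is carried by everywhere positive functions. Letting $t\to0$, we conclude that $\mu$ is $\gamma$-invariant.

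\smallskip
{\em Step 4: $\mu$ is not carried by constants.} By (\ref{l1}), (\ref{l3}) and (\ref{contra}), for large $j$ we have
$$
\vol\{w>1\}\leq CN_{j},\qquad\int_{\{1<w<2\}}|\nabla w|^{2}\geq N_{j}/2 .
$$
For $\varepsilon>0$ let $G:=\{1<w<2,\ |\nabla w|\geq\varepsilon\}$. On $G$ we have $|\nabla w|^{2}\leq C(1+E^{2})$ by (\ref{h1}). Therefore
$$
N_{j}/2\leq C\varepsilon^{2}N_{j}+C\vol(G)+Ce .
$$
Fix $\varepsilon$ so small that $C\varepsilon^{2}\leq1/4$. Then $\vol(G)\geq cN_{j}$ for large $j$, with a constant $c>0$.

Let $R_{0}:=1+{\rm diam}\,X$. The balls $B(y,R_{0})$, $y\in r^{-1}(o)$, cover $Y$ and have bounded volume. So at least $c'N_{j}$ of them meet $G$, where $c'>0$. By (\ref{h1}) their centres satisfy $w(y)+E(y)\geq3t_{0}$ for a constant $t_{0}>0$. By (\ref{h2}) and (\ref{contra}), all but $O(N_{j}/j)$ of these centres have $E(y)\leq t_{0}$, and hence $w(y)\geq2t_{0}$. Consequently the admissible function
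$$
\Phi(h):=\min\big\{1,\max\{h(\tilde o)-t_{0},0\}\big\}\cdot\min\Big\{1,\sup_{B(\tilde o,R_{0})}|\nabla h|\Big\}
$$
has $\mu_{j}$-integrals bounded below by a positive number. So $\int\Phi\,d\mu>0$, although $\Phi$ vanishes on constants.

\smallskip
Steps 1--4 contradict Proposition \ref{nomeasure}. \hfill$\Box$

\medskip
\noindent{\bf 3.4. Proof of Theorem \ref{te4}.} Let $j$ be as in Proposition \ref{step}. Put $L:=j^{2}$, and define $\theta\in(0,1)$ by $L^{\theta}=1+1/j$. Set $H(t):=t^{\theta}F(t)$. For each $t>0$ there are two possibilities.
\begin{itemize}
\item If $tF(t)\leq Le$, then $H(t)=(tF(t))^{\theta}F(t)^{1-\theta}\leq(Le)^{\theta}M^{1-\theta}$.
\item If $tF(t)>Le$, then $H(t)\leq H(t/L)$ by Proposition \ref{step}.
\end{itemize}
Since $F\leq M$, we have $H(t/L^{k})\to0$ as $k\to\infty$. So if $H(t)>0$, the first possibility occurs at some $t/L^{k}$ with $k\geq0$. Taking the least such $k$, we obtain
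\begin{equation}\label{final}
F(t)\leq M^{1-\theta}(Le/t)^{\theta}\qquad\text{for all }t>0 .
\end{equation}
This is the required bound for the first integral.

For the second, Lemma \ref{harnack} gives $m=\kappa-\Delta w\leq C_{1}(w+E)$. Let $A$ be the set where $m>t$ and $w\leq t/(2C_{1})$. On $A$ we have $m\leq2C_{1}E$, and so $m\leq m^{2}/t\leq4C_{1}^{2}E^{2}/t$. By (\ref{h2}),
$$
\int_{A}m\leq\min\{M,\,Ce/t\}\leq M^{1-\theta}(Ce/t)^{\theta}.
$$
The rest of $\{m>t\}$ contributes at most $F(t/(2C_{1}))$, which is bounded by (\ref{final}). The theorem is proved. \hfill$\Box$

\end{document}
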